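\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tz}{\widetilde{\fz}}
\newcommand{\tp}{\widetilde{\fp}}
\newcommand{\tq}{\widetilde{\fq}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Involutions and $2$-class field towers]
 {On involutions and the $2$-class field towers of a family of
  imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lemmermeyer's theorem on the $2$-class field
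towers of certain imaginary quadratic fields of discriminant $-4pqq'$.
It needs no class number formula and no unit index.
\end{abstract}

\maketitle

\section{Introduction}

Consider an imaginary quadratic field $k$ whose $2$-class group has
rank $3$. Its $2$-class field tower can be infinite, as it is when the
class group contains a subgroup of type $(4,4,4)$ (F.~Hajir \cite{H}).
In the other direction, F.~Lemmermeyer \cite{L} found an infinite family
of such fields with towers of length $2$, and he determined their Galois
groups. The purpose of this note is to simplify the proof of his result.

For a number field $E$ we write $\Cl_2(E)$ for the $2$-class group,
$[\mathfrak a]$ for the $2$-primary component of the class of an ideal
$\mathfrak a$, and $E \subseteq E^1 \subseteq E^2 \subseteq \cdots$ for
the $2$-class field tower. Commutators are $[x,y] = x^{-1}y^{-1}xy$.
The result in question is \cite[Thm.~1]{L}, to which we add the equality
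$k^2 = k^3$ from \cite[\S 3.3]{L}.

\begin{thm}\label{main}
Suppose that the primes $p \equiv 5$, $q \equiv 3$, $q' \equiv 7 \bmod 8$
satisfy $(q/p) = (q'/p) = -1$. Put $k = \Q(\sqrt{-pqq'}\,)$ and
$\tk = \Q(\sqrt{-qq'}\,)$. Then $\Cl_2(\tk) \simeq (2,2^n)$ for some
$n \ge 1$, we have $k^2 = k^3$, and $\Gal(k^2/k)$ is isomorphic to
\[ \begin{array}{rl}
   \Gamma_n = \la \rho, \sigma, \tau : &
   \rho^4 = \sigma^{2^{n+1}} = \tau^4 = 1,\ \rho^2 = \sigma^{2^n}\tau^2, \\
   & [\sigma,\tau] = 1,\ [\rho,\sigma] = \sigma^2,\
     [\rho,\tau] = \sigma^{2^n}\tau^2 \ra .
   \end{array} \]
Furthermore $\Cl_2(k) \simeq (2,2,2)$ and $\Cl_2(k^1) \simeq (2,2^n)$.
\end{thm}

The main difficulty is to show that $K = k(\sqrt p\,)$ has an abelian
$2$-class field tower. In \cite{L} this comes from a criterion that
compares the class numbers of $K$ and of a field of degree $8$. These are
found by three applications of class number formulas, for which one needs
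the unit groups of two quartic fields and Hasse's unit index of the octic
one. Later, Benjamin, Lemmermeyer and Snyder proved $k^2 = k^3$ for a
larger class of fields \cite[Thm.~1]{BLS}. They start from Koch's
presentation \cite{K} of the class $2$ quotient of $\Gal(k^2/k)$ and go
through the groups of order $32$ that can occur; their Prop.~6 is the case
$n = 1$.

We work instead over $F = \Q(\sqrt p\,)$. The group $\Gal(k^3/F)$ is
generated by three involutions coming from inertia, and complex
conjugation is a fourth involution. Squaring it shows that $\Gal(k^3/K)$
is abelian (Proposition~\ref{ab}). The same argument shows that this group
has two generators, so that we never have to compute its order in advance.

The field $K$, the statements of Lemmas \ref{Lk} and \ref{Lt}, the choice
of $\rho$, $\sigma$, $\tau$, and the method of reading off their relations
from norms and Artin symbols all come from \cite{L}; whatever we take from
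there is proved again below. Generation by inertia involutions is a
classical device. It is exploited by Boston and Leedham-Green \cite{BL1},
who also use that each of two involutions inverts their product. Complex
conjugation is a familiar extra constraint in computations of Galois
$2$-groups (cf.\ \cite{BL2}), and the proof of Lemma~\ref{LK} is a standard
argument for CM fields.

\section{Preliminaries on Quadratic Fields}

We rely on the following textbook facts from genus theory
\cite[Ch.~2]{RL} and class field theory \cite[Ch.~VI]{N}.

\begin{itemize}
\item[(G1)] Let $E$ be imaginary quadratic, and write its discriminant as
  a product $D = d_1 \cdots d_r$ of prime discriminants. Then $\Cl_2(E)$
  has rank $r-1$, and each $E(\sqrt{d_j}\,)/E$ is unramified. On a prime
  ideal of prime norm $\ell$, the associated character
  $\chi_{d_j}\colon \Cl_2(E) \to \{\pm1\}$ equals the Kronecker symbol
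  $(d_j/\ell)$ if $\ell \nmid d_j$, and $(Dd_j^{-1}/\ell)$ if
  $\ell \mid d_j$.
\item[(G2)] The narrow class number of $F = \Q(\sqrt p\,)$ is odd. Thus
  every quadratic extension of $F$ ramifies at some finite prime.
\item[(C1)] Sending the class of a prime ideal to its Frobenius
  automorphism gives an isomorphism $\Cl_2(E) \simeq \Gal(E^1/E)$. If
  $E/\Q$ is normal, it turns the Galois action on ideal classes into
  conjugation.
\item[(C2)] Let $E/E_0$ be a quadratic extension of totally imaginary
  fields. The norm $\Cl_2(E) \to \Cl_2(E_0)$ is onto if $E/E_0$ is
  ramified. Otherwise its image is the kernel of the character associated
  with $E/E_0$.
\end{itemize}

The discriminants of $k$ and $\tk$ are $(-4)(-q)(-q')p$ and
$(-4)(-q)(-q')$. Let $\fz$, $\fq$, $\fp$ be the primes of $k$ above
$2$, $q$, $p$, and let $\tz$, $\tq$, $\tp$ be primes of $\tk$ above
$2$, $q$, $p$. All of them are ramified over $\Q$ except $\tp$, which has
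norm $p$ because $(-qq'/p) = +1$.

\begin{lem}\label{Lk}
We have $\Cl_2(k) \simeq (2,2,2)$, and the kernel of $\chi_p$ on this
group is $\la [\fp], [\fz\fq] \ra$.
\end{lem}

\begin{proof}
Since $pqq' \equiv 1 \bmod 8$, (G1) gives the following values, of which
$*$ is not needed:
\[ \begin{array}{c|ccc}
        & \chi_{-4} & \chi_p & \chi_{-q} \\ \hline
    \fq & -1 & -1 & *  \\
    \fz & +1 & -1 & -1 \\
    \fp & +1 & +1 & -1
   \end{array} \]
The table is triangular, so the three classes are independent modulo
squares. They have order $2$, and $\Cl_2(k)$ has rank $3$; hence they form
a basis. The middle column gives the kernel of $\chi_p$.
\end{proof}

\begin{lem}\label{Lt}
We have $\Cl_2(\tk) = \la [\tz] \ra \times \la [\tp] \ra \simeq (2,2^n)$
with $n \ge 1$, and $[\tp]^{2^{n-1}} = [\tz\,\tq]$.
\end{lem}

\begin{proof}
Since $qq' \equiv 5 \bmod 8$, the character $\chi_{-4}$ is $-1$ on $\tz$
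and $\tq$, and it is $+1$ on $\tp$. If $C$ is its kernel, then
$\Cl_2(\tk) = \la [\tz] \ra \times C$. This group has rank $2$, so $C$ is
cyclic of some order $2^n \ge 2$. The class $[\tp] \in C$ is not a square,
as $\chi_{-q}([\tp]) = -1$; hence it generates $C$. Finally $\tz\,\tq$ is
not principal, since $x^2 + qq'y^2 = 2q$ has no integral solution. Thus
$[\tz\,\tq]$ is the element of order $2$ in $C$.
\end{proof}

\section{The tower of $k$}

Put $K = \Q(\sqrt p, \sqrt{-qq'}\,)$. Its quadratic subfields are $F$, $k$
and $\tk$, and $K/k$ is unramified. The primes $2$, $q$, $q'$ are inert in
$F$, and they are exactly the finite primes of $F$ that ramify in $K$. Let
$\fZ$, $\fQ$, $\fQ'$ be the primes of $K$ above them, and let $\fP$ be the
prime above $\tp$, which ramifies in $K/\tk$. Then
\begin{equation}\label{ext}
  \fz\OO_K = \tz\OO_K = \fZ, \quad \fq\OO_K = \tq\OO_K = \fQ, \quad
  \fp\OO_K = (\sqrt p\,), \quad \tp\OO_K = \fP^2 .
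\end{equation}

\subsection{Proof that the tower ends with $K^1$}

\begin{prop}\label{ab}
We have $K^1 = k^2 = k^3$. The group $\Cl_2(K)$ is generated by two
elements, and the nontrivial automorphism of $K/F$ acts on it by
inversion.
\end{prop}

\begin{proof}
The field $L = k^3$ is normal over $\Q$, and by (G1) it contains $K$,
$\sqrt{-1}$, $\sqrt{-q}$ and $\sqrt{-q'}$. Consider the finite $2$-group
$H = \Gal(L/F)$ and its subgroup $A = \Gal(L/K)$ of index $2$.

Choose primes of $L$ above $2$, $q$, $q'$. As $L/K$ is unramified, their
inertia groups in $H$ are generated by involutions $a, b, c \notin A$.
These generate $H$. For otherwise they would lie in a subgroup of index
$2$, whose fixed field would be unramified over $F$ at all finite primes,
contrary to (G2). Thus $A$ consists of the words of even length in $a$,
$b$, $c$. Putting $u = ab$ and $v = ac$, so that $bc = u^{-1}v$, we get
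\begin{equation}\label{uv}
  A = \la u, v \ra, \qquad aua = u^{-1}, \qquad ava = v^{-1}.
\end{equation}

The only finite primes that ramify in $F(\sqrt{-1}\,)/F$,
$F(\sqrt{-q}\,)/F$ and $F(\sqrt{-q'}\,)/F$ are $2$, $q$ and $q'$,
respectively. Of these three square roots, therefore, $a$ moves only the
first, $b$ only the second, and $c$ only the third. Now let $w$ be complex
conjugation on $L$. Since $F$ is real and $K$ is not, $w$ lies in $aA$, so
\[ w = a u^i v^j y \quad \text{with } y \in A' = [A,A]. \]
Here $i$ is odd because $w$ moves $\sqrt{-q}$, and $j$ is odd because $w$
moves $\sqrt{-q'}$.

Assume that $A' \ne 1$. As a normal subgroup of the $2$-group $H$, the
group $A'$ then has a subgroup $N$ of index $2$ that is normal in $H$. The
quotient $A'/N$ has order $2$, so it is central in $H/N$, and
$[u,v] \notin N$ because $A/N$ is not abelian. But \eqref{uv} gives
\[ 1 = w^2 \equiv (a u^i v^j)^2 = u^{-i} v^{-j} u^i v^j
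     \equiv [u,v]^{ij} \equiv [u,v] \pmod N, \]
a contradiction.

Hence $A$ is abelian, that is, $L \subseteq K^1$. From $K \subseteq k^1$
we get $K^1 \subseteq k^2 \subseteq L$, so these three fields coincide.
The other two claims now follow from \eqref{uv} and (C1).
\end{proof}

From here on we identify $A = \Gal(k^2/K)$ with $\Cl_2(K)$ by (C1).

\subsection{The $2$-class group of $K$}

\begin{lem}\label{LK}
The classes $[\fZ]$ and $[\fQ]$ generate a subgroup of type $(2,2)$ in $A$.
\end{lem}

\begin{proof}
We have $\fZ^2 = (2)$ and $\fQ^2 = (q)$. Suppose that
$\fZ^e\fQ^f = (\alpha)$. This ideal is fixed by complex conjugation, so
$\overline\alpha/\alpha$ is an algebraic integer. All its conjugates have
absolute value $1$, so it is a root of unity by Kronecker's theorem. The
biquadratic field $K$ contains neither $\sqrt{-1}$ nor $\sqrt{-3}$, hence
its only roots of unity are $\pm 1$. Thus $\alpha$ or $\alpha\sqrt{-qq'}$
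lies in $F$. Elements of $F^\times$ have even valuation at $\fZ$, $\fQ$
and $\fQ'$, while $\alpha\sqrt{-qq'}$ has valuation $1$ at $\fQ'$.
Therefore $\alpha \in F$, and $e$ and $f$ are even.
\end{proof}

The norm $A \to \Cl_2(\tk)$ is onto by (C2). Since $A$ has two generators
and $\Cl_2(\tk)$ has rank $2$, it is an isomorphism modulo squares. Put
$\sigma = [\fP]$, which has norm $[\tp]$, and choose any $\tau \in A$ of
norm $[\tz]$. By Lemma~\ref{Lt} these classes generate $A/A^2$, and so
$A = \la \sigma, \tau \ra$. The same lemma and \eqref{ext} give
\begin{equation}\label{sig}
  \sigma^{2^n} = [\tp\OO_K]^{2^{n-1}} = [\fZ\fQ].
\end{equation}

Let $s$ and $t$ be the nontrivial automorphisms of $K/k$ and $K/\tk$. Then
$st$ generates $\Gal(K/F)$, so $t$ acts on $A$ as $-s$ by
Proposition~\ref{ab}. We claim that
\begin{equation}\label{act}
  \sigma^{1+s} = 1, \qquad \tau^{1-s} = [\fZ], \qquad
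  \tau^{1+s} = [\fZ\fQ].
\end{equation}
Indeed, \eqref{ext} shows that $\sigma^{1+s} = [\fp\OO_K] = 1$ and
$\tau^{1-s} = \tau^{1+t} = [\tz\OO_K] = [\fZ]$. By (C2) and
Lemma~\ref{Lk} we have $N_{K/k}A = \la [\fp], [\fz\fq] \ra$, and extending
these classes to $K$ yields $A^{1+s} = \{1, [\fZ\fQ]\}$. Since
$\sigma^{1+s} = 1$, this group is generated by $\tau^{1+s}$, which proves
the third relation.

The product of the last two relations in \eqref{act} is $\tau^2 = [\fQ]$.
By \eqref{sig} and Lemma~\ref{LK}, $\sigma^{2^n}$ and $\tau^2$ are thus
distinct elements of order $2$. Hence
\begin{equation}\label{str}
  A = \la \sigma \ra \times \la \tau \ra \simeq (2^{n+1},4), \qquad
  [\fZ] = \sigma^{2^n}\tau^2 .
\end{equation}

\subsection{Determination of $\Gal(k^2/k)$}

Let $\rho \in \Gamma = \Gal(k^2/k)$ be the Frobenius automorphism of a
prime of $k^2$ above $\fz$. As $\fz$ is inert in $K/k$, the restriction of
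$\rho$ to $K$ is $s$, and $\rho^2$ is the Frobenius automorphism $[\fZ]$
of $\fZ$. In particular $\Gamma = \la \rho, \sigma, \tau \ra$ and
$\rho^4 = 1$, and (C1) gives $[\rho,x] = x^{1-s}$ for all $x \in A$. From
\eqref{act} and \eqref{str} we now read off
\[ \rho^2 = \sigma^{2^n}\tau^2, \qquad [\rho,\sigma] = \sigma^2, \qquad
   [\rho,\tau] = \sigma^{2^n}\tau^2 . \]
The remaining relations of $\Gamma_n$ hold by \eqref{str}, so $\Gamma$ is
a quotient of $\Gamma_n$. In $\Gamma_n$, the elements $\sigma$ and $\tau$
generate an abelian normal subgroup of order at most $2^{n+3}$ and index
at most $2$. Since $\#\Gamma = 2^{n+4}$, it follows that
$\Gamma \simeq \Gamma_n$. Finally,
\[ \Cl_2(k^1) \simeq \Gal(k^2/k^1) = \Gamma' = A^{1-s}
   = \la \sigma^2, \sigma^{2^n}\tau^2 \ra
   = \la \sigma^2, \tau^2 \ra \simeq (2,2^n). \]
Together with Lemmas \ref{Lk} and \ref{Lt} and Proposition~\ref{ab}, this
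proves Theorem~\ref{main}. \qed

\subsection{A Remark on Intermediate Fields}

The statement in \cite{L} also points the reader to tables of class groups
and unit groups of the fields $E$ between $k$ and $k^1$. We have not used
these tables and do not reproduce them. Since the tower ends with $k^2$,
each $\Cl_2(E)$ is the abelianization of $U = \Gal(k^2/E)$. It is
therefore $U$ itself if $U \subseteq A$, and $U/(U \cap A)^{1-s}$
otherwise.

\section{The Fields with Discriminants $-420$ and $-4004$}

By Lemma~\ref{Lt}, the number $2^n$ is the order of $[\tp]$. For
$(p,q,q') = (5,3,7)$, the element $3 + \sqrt{-21}$ has norm
$2 \cdot 3 \cdot 5$. Hence $[\tp] = [\tz\,\tq]$ and $n = 1$, so that
$(k^2:k) = 32$ and $\Cl_2(k^1) \simeq (2,2)$. For
$(p,q,q') = (13,11,7)$, the element $55 + 3\sqrt{-77}$ has norm
$2 \cdot 11 \cdot 13^2$ and is not divisible by $13$. Hence
$[\tp]^2 = [\tz\,\tq]$ and $n = 2$, so that $(k^2:k) = 64$ and
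$\Cl_2(k^1) \simeq (2,4)$.

\begin{thebibliography}{9}

\bibitem{BLS} E.~Benjamin, F.~Lemmermeyer, C.~Snyder,
\emph{Imaginary quadratic fields with $\Cl_2(k) \simeq (2,2,2)$},
J. Number Theory \textbf{103} (2003), 38--70; arXiv:math/0207307.

\bibitem{BL1} N.~Boston, C.~Leedham-Green,
\emph{Counterexamples to a conjecture of Lemmermeyer},
Arch. Math. \textbf{72} (1999), 177--179; arXiv:math/9808146.

\bibitem{BL2} N.~Boston, C.~Leedham-Green,
\emph{Explicit computation of Galois $p$-groups unramified at $p$},
J. Algebra \textbf{256} (2002), 402--413.

\bibitem{H} F.~Hajir, \emph{On a theorem of Koch},
Pacific J. Math. \textbf{176} (1996), 15--18.

\bibitem{K} H.~Koch,
\emph{\"Uber den $2$-Klassenk\"orperturm eines quadratischen
Zahlk\"orpers. I},
J. Reine Angew. Math. \textbf{214/215} (1964), 201--206.

\bibitem{L} F.~Lemmermeyer,
\emph{On $2$-class field towers of some imaginary quadratic number fields},
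Abh. Math. Sem. Univ. Hamburg \textbf{67} (1997), 205--214;
arXiv:1310.6589.

\bibitem{RL} F.~Lemmermeyer,
\emph{Reciprocity Laws: From Euler to Eisenstein}, Springer, 2000.

\bibitem{N} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\end{thebibliography}

\end{document}
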